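\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}

\title{A short proof of the extension theorem for bmo functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\ed}{{(\epsilon,\delta)}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bOmega}{{\partial\Omega}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\bmo}{{\rm bmo}}
\newcommand{\BMOo}{{\BMO(\Omega)}}
\newcommand{\bmolo}{{\bmo_\lambda(\Omega)}}
\newcommand{\Tlam}{T_\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Butaev and Dafni showed that the extension domains for the nonhomogeneous space $\bmo$ are exactly the $\ed$-domains of Jones. We give a short, self-contained proof of both implications. It uses no Whitney decomposition, no quasihyperbolic geodesics and no theorem of Gehring--Osgood type. The identification of $\ed$-domains with locally uniform domains, a main ingredient of the original proof, comes out as a corollary.
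\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\Rn$ be a domain, that is, a nonempty connected open set. Whether functions of bounded mean oscillation on $\Omega$ extend to $\Rn$ depends on how well points can be joined inside $\Omega$. For $f$ integrable on each cube $Q\subset\Omega$, write $f_Q=\fint_Q f$ for its mean and
\[
\|f\|_\BMOo:=\sup_{Q\subset\Omega}\fint_Q|f-f_Q|.
\]
Cubes are always closed and axis-parallel, and $\ell(Q)$ is the sidelength of $Q$. Jones \cite{jones1} determined the domains admitting a bounded extension from $\BMOo$ to $\BMO(\Rn)$, and Gehring and Osgood \cite{GO} recognized them as the uniform domains. Jones later introduced the larger class of $\ed$-domains in order to extend Sobolev functions \cite{jones2}.

The nonhomogeneous space $\bmolo$, at a scale $\lambda>0$, is defined by the finiteness of
\[
\|f\|_\bmolo:=\sup_{Q\subset\Omega,\ \ell(Q)<\lambda}\fint_Q|f-f_Q|\;+\sup_{Q\subset\Omega,\ \ell(Q)\ge\lambda}|f|_Q,
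\]
an empty supremum being zero. Note that $\|f\|_\BMOo\le2\|f\|_\bmolo$. On $\Rn$ all values of $\lambda$ give equivalent norms, and $\bmo(\Rn):=\bmo_1(\Rn)$ is Goldberg's space \cite{goldberg}. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Butaev--Dafni \cite{BD}]
\label{thm-main}
For every $\ed$-domain $\Omega$ there is $\lambda_0>0$ such that a bounded linear extension operator $\Tlam:\bmolo\to\bmo(\Rn)$ exists whenever $0<\lambda\le\lambda_0$. Conversely, a domain which admits a bounded extension operator $\bmolo\to\bmo(\Rn)$, linear or not, for one value of $\lambda>0$, is an $\ed$-domain. Here $\epsilon$ and $\delta/\lambda$ depend only on $n$ and the bound of the operator.
\end{theorem}

The only earlier proof we know is the one in \cite{BD}. It starts by localizing two theorems of \cite{GO}, in order to show that $\ed$-domains are locally uniform. The necessity of the $\ed$ condition then comes from a study of quasihyperbolic geodesics, together with the local-to-global theorem of Reimann and Rychener \cite{RR}. The sufficiency follows the scheme of \cite{jones1,jones2}: it matches the Whitney cubes on the two sides of $\bOmega$, counts Whitney chains, reduces to dyadic cubes, and decomposes each of those recursively.

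We replace this machinery by one observation for each direction. For the necessity (Section~\ref{sec-necessity}), we test the extension on the quasihyperbolic distance to a \emph{set}, chosen according to the curve we want. If the set consists of the points at least twice as far from $\bOmega$ as a given point $x$, we get at once a short curve from $x$ along which the distance to the boundary doubles. Repeating this step, and using the same test once more, produces the required curves.

For the sufficiency (Section~\ref{sec-extension}), we let $G(x)$ be a mean of $f$ over a cube in $\Omega$ near $x$, of size proportional to $\dist(x,\bOmega)$, and we do so on \emph{both} sides of the boundary. On every cube, wherever it lies, $G$ differs from a constant pointwise by at most a logarithm of the distance to $\bOmega$, and Fubini's theorem bounds the mean of this logarithm. Replacing $G$ by $f$ inside $\Omega$ costs only a bounded amount.

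Several ideas are borrowed. Quasihyperbolic test functions and extension by reflected means are due to Jones \cite{jones1}. Making the test functions and the extension vanish far from the boundary is taken from \cite{BD}, where the quasihyperbolic distance to a fixed interior region also appears. The comparison of a linear with a logarithmic bound in Lemma~\ref{lem-double} is the one applied to subarcs of geodesics in \cite{GO}. Lemmas~\ref{lem-cork} and~\ref{lem-u} use the corkscrew points and Harnack chains of Jerison and Kenig \cite{JK}, and curves are assembled from dyadic pieces as in \cite[Theorem 2.15]{AHMNT}. Estimates like Lemma~\ref{lem-log} are known for porous sets; see \cite[Section 2]{HV}. We prove everything we use, apart from basic measure theory and the Vitali covering lemma.

\section{Locally uniform domains}
Theorem~\ref{thm-main} is trivial for $\Omega=\Rn$, so from now on $\Omega\ne\Rn$. The function
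\[
d(x):=\dist(x,\bOmega),\qquad x\in\Rn,
\]
is $1$-Lipschitz. We write $B(x,r)$ for a closed ball, $Q(x,\ell)$ for the cube of center $x$ and sidelength $\ell$, and $cQ(x,\ell)=Q(x,c\ell)$. Curves are rectifiable and lie in $\Omega$; $s(\gamma)$ is the length of $\gamma$, and $\gamma(x,z)$ is its part between $x$ and $z$.

\begin{definition}[Jones \cite{jones2}]
Let $0<\epsilon\le1$ and $\delta>0$. We call $\Omega$ an $\ed$-domain if any $x,y\in\Omega$ with $0<|x-y|<\delta$ are joined by a curve $\gamma$ such that
\begin{equation}
\label{eq-ed}
s(\gamma)\le\frac{|x-y|}{\epsilon}\qquad\text{and}\qquad d(z)\ge\epsilon\,\frac{|z-x|\,|z-y|}{|x-y|}\quad\text{for all }z\in\gamma.
\end{equation}
\end{definition}

\begin{definition}[see \cite{BD}]
We call $\Omega$ locally uniform if there are $a,b\ge1$ and $\delta>0$ such that any $x,y\in\Omega$ with $0<|x-y|<\delta$ are joined by a curve $\gamma$ with
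\begin{equation}
\label{eq-cigar}
s(\gamma)\le a|x-y|\quad\text{and}\quad \min\{s(\gamma(x,z)),s(\gamma(z,y))\}\le b\,d(z)\quad\text{for all }z\in\gamma.
\end{equation}
\end{definition}

Condition \eqref{eq-cigar} gives $|z-x|\,|z-y|\le b\,d(z)\cdot a|x-y|$, and so it implies \eqref{eq-ed} with $\epsilon=1/(ab)$. We will not need the converse.

The \emph{quasihyperbolic length} of a curve $\gamma$ is $\int_\gamma ds/d$. Its infimum over the curves from $x$ to $y$ is the quasihyperbolic metric $k(x,y)$, and $k(x,E):=\inf_{y\in E}k(x,y)$. Along a curve, the derivative of $\log d$ with respect to arclength is at most $1/d$ in absolute value. Hence, if $\gamma$ starts at $x$ and has quasihyperbolic length at most $L$, then
\begin{equation}
\label{eq-qh}
e^{-L}d(x)\le d\le e^{L}d(x)\ \text{ on }\gamma,\qquad\text{and}\qquad s(\gamma)\le L\max_\gamma d.
\end{equation}

Finally, if two cubes $S,S'\subset\Omega$ overlap in a set of positive measure, then averaging $|f_S-f_{S'}|\le|f-f_S|+|f-f_{S'}|$ over $S\cap S'$ gives
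\begin{equation}
\label{eq-overlap}
|f_S-f_{S'}|\le\frac{|S|+|S'|}{|S\cap S'|}\,\|f\|_\BMOo.
\end{equation}
The same holds with $\Rn$ in place of $\Omega$.

\section{Extension of bmo functions forces local uniformity}
\label{sec-necessity}
As in \cite[Theorem 3.1]{BD}, it is enough to assume that the extensions lie in $\BMO(\Rn)$.

\begin{theorem}
\label{thm-necessity}
Let $\lambda,K>0$, and suppose that each $f\in\bmolo$ has an extension $F$ with $\|F\|_{\BMO(\Rn)}\le K\|f\|_\bmolo$. Fix $p\in\Omega$ and put $\mu=\min\{\lambda/2,d(p)\}$. Then $\Omega$ is locally uniform, with $a$, $b$ and $\delta/\mu$ depending only on $n$ and $K$.
\end{theorem}

This contains the converse part of Theorem~\ref{thm-main}. Indeed, under the hypothesis of that part the constant function $1$ cannot have norm zero in $\bmolo$. Thus $\Omega$ contains a cube of sidelength $\lambda$, and taking its center for $p$ gives $\mu=\lambda/2$.

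Throughout this section we assume the hypotheses of Theorem~\ref{thm-necessity}.

\subsection{Two preliminary lemmas}
The extension property is used only in the first lemma.

\begin{lem}
\label{lem-test}
There is $C_0=C_0(n,K)$ with the following property. Let $E\subset\Omega$ contain all $z\in\Omega$ with $d(z)\ge\lambda/2$. If $x\in\Omega$, $y\in E$ and $d(x),d(y)\ge t>0$, then
\[
k(x,E)\le C_0\log\Big(2+\frac{|x-y|}{t}\Big).
\]
\end{lem}

\begin{proof}
Let $f=k(\cdot,E)$. Take a cube $Q=Q(w,\ell)\subset\Omega$ and a point $v$ with $\|v-w\|_\infty=\sigma\ell/2$, $0\le\sigma<1$. Then $|v-w|\le\sqrt n\,\sigma\ell/2$, and $d(w+\tau(v-w))\ge(1-\tau\sigma)\ell/2$ for $0\le\tau\le1$. Integrating along the segment,
\[
|f(v)-f(w)|\le k(v,w)\le\int_0^1\frac{\sqrt n\,\sigma\,d\tau}{1-\tau\sigma}=\sqrt n\,\log\frac1{1-\sigma}.
\]
So $f$ is continuous, and
\begin{equation}
\label{eq-center}
\fint_Q|f-f(w)|\le\sqrt n\int_0^1n\sigma^{n-1}\log\frac1{1-\sigma}\,d\sigma\le n^{3/2}.
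\end{equation}
If $\ell\ge\lambda$, then $w\in E$ and $f(w)=0$. Therefore $\|f\|_\bmolo\le3n^{3/2}$, and $f$ has an extension $F$ with $\|F\|_{\BMO(\Rn)}\le3n^{3/2}K$.

The cubes $S=Q(x,t/\sqrt n)$ and $S'=Q(y,t/\sqrt n)$ lie in $\Omega$. Let $m\ge0$ be the least integer with $2^mt/\sqrt n\ge2|x-y|$. In the chain
\[
S,\ 2S,\ \dots,\ 2^mS,\ 2^mS',\ \dots,\ 2S',\ S',
\]
consecutive cubes share at least $2^{-n}$ of the volume of each. Since $f(y)=0$, \eqref{eq-center} and \eqref{eq-overlap} give
\[
f(x)\le2n^{3/2}+|F_S-F_{S'}|\le2n^{3/2}+(2m+1)\,2^{n+1}\|F\|_{\BMO(\Rn)}.
\]
As $2^m\le1+4\sqrt n\,|x-y|/t$, the lemma follows.
\end{proof}

The second lemma lets us move away from the boundary at a definite rate.

\begin{lem}
\label{lem-double}
There is $M=M(n,K)\ge1$ such that each $x\in\Omega$ with $t:=d(x)\le\mu/2$ is joined to a point $x'$ with $d(x')=2t$ by a curve of length at most $2Mt$ on which $d\ge e^{-M}t$.
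\end{lem}

\begin{proof}
The set $E=\{z\in\Omega:d(z)\ge2t\}$ contains $p$, and it is allowed in Lemma~\ref{lem-test} because $2t\le\lambda/2$. Take a curve from $x$ to $E$ of quasihyperbolic length at most $k(x,E)+1$, and stop it at its first point $x'$ in $E$. Let $L$ be the quasihyperbolic length of the stopped curve. We have $d(x')=2t$ and $d\le2t$ on this curve, so its length is at most $2Lt$. In particular $|x-x'|\le2Lt$, and Lemma~\ref{lem-test} gives
\[
L\le1+k(x,E)\le1+C_0\log(2+2L).
\]
This bounds $L$ by a constant $M$ depending only on $C_0$. The lower bound for $d$ follows from \eqref{eq-qh}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-necessity}}
Put
\[
N=1+C_0\log(8M+3),\qquad \delta=\tfrac12e^{-N}\mu,
\]
and let $x,y\in\Omega$ with $0<r:=|x-y|<\delta$. If $d(x)\ge2r$ or $d(y)\ge2r$, the segment $[x,y]$ lies in $\Omega$ and has $d\ge r$ on it, so it satisfies \eqref{eq-cigar}. Assume then that $d(x),d(y)<2r$.

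Starting at $x$, apply Lemma~\ref{lem-double} repeatedly, for as long as the current endpoint has $d<r$. We obtain a curve $\gamma_x$, possibly a single point, from $x$ to a point $x'$ with $r\le d(x')<2r$. If $z$ belongs to the piece of $\gamma_x$ which starts at distance $t$ from $\bOmega$, then
\begin{equation}
\label{eq-legs}
s(\gamma_x(x,z))\le2M\Big(t+\frac t2+\frac t4+\cdots\Big)=4Mt\le4Me^Md(z).
\end{equation}
Since $t<r$, this also shows that $s(\gamma_x)\le4Mr$. Construct $\gamma_y$, from $y$ to $y'$, in the same way. Then $|x'-y'|\le(8M+1)r$.

Now apply Lemma~\ref{lem-test} to $x'$ and $y'$, with $t=r$ and
\[
E=\{y'\}\cup\{z\in\Omega:d(z)\ge\lambda/2\}.
\]
It gives $k(x',E)\le N-1$, so some curve $\gamma_0$ from $x'$ to $E$ has quasihyperbolic length at most $N$. By \eqref{eq-qh},
\[
e^{-N}r\le d\le2e^Nr<\lambda/2\ \text{ on }\gamma_0,\qquad s(\gamma_0)\le2Ne^Nr.
\]
Because $d<\lambda/2$ on $\gamma_0$, this curve must end at $y'$.

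Following $\gamma_x$, then $\gamma_0$, then $\gamma_y$ backwards, we join $x$ to $y$ by a curve of length at most $ar$, where $a=8M+2Ne^N$. The second condition in \eqref{eq-cigar} holds with $b=\max\{4Me^M,ae^N\}$: on $\gamma_x$ and $\gamma_y$ by \eqref{eq-legs}, and on $\gamma_0$ because $ar\le ae^Nd$ there. \qed

\section{Extending $\bmo_\lambda$ functions from an $\ed$-domain}
\label{sec-extension}
In this section $\Omega$ is an $\ed$-domain. The condition is preserved when $\delta$ is decreased, so we may assume that $\delta$ is finite and $\delta\le\diam\Omega$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$ and $\epsilon$. The first part of Theorem~\ref{thm-main} is a consequence of the following statement.

\begin{theorem}
\label{thm-extension}
If $0<\lambda\le\lambda_0:=\epsilon\delta/(40\sqrt n)$, there is a linear extension operator $\Tlam$ such that $\|\Tlam f\|_{\bmo_\lambda(\Rn)}\lesssim\|f\|_\bmolo$ for all $f\in\bmolo$.
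\end{theorem}

\subsection{The distance to the boundary of an $\ed$-domain}
We begin by finding, at every small scale, points well inside $\Omega$.

\begin{lem}
\label{lem-cork}
If $x\in\Rn$, $0<t<\delta/2$ and $d(x)\le t$, then there is $z\in\Omega$ with $|z-x|<2t$ and $d(z)\ge\epsilon t/4$.
\end{lem}

\begin{proof}
Choose $v\in\Omega$ with $|v-x|<3t/2$. Since $\Omega$ is connected and $\diam\Omega>2t$, there is $w\in\Omega$ with $|v-w|=t$. On a curve from $v$ to $w$ satisfying \eqref{eq-ed}, take $z$ with $|z-v|=t/2$. Then $|z-w|\ge t/2$, so $d(z)\ge\epsilon t/4$.
\end{proof}

It follows that few points lie very close to the boundary. We write $\log_+=\max\{\log,0\}$.

\begin{lem}
\label{lem-log}
For every cube $Q\subset\Rn$ of sidelength $\ell<\delta/2$,
\[
\fint_Q\log_+\frac{\ell}{d(x)}\,dx\lesssim1.
\]
In particular, $|\bOmega|=0$.
\end{lem}

\begin{proof}
For $0<t<\ell$, let
\[
U_t=\{x\in Q:d(x)<t\},\qquad V_t=\{y\in7Q:\epsilon t/8\le d(y)\le4t\}.
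\]
If $x\in U_t$ and $z$ is given by Lemma~\ref{lem-cork}, then $B(z,\epsilon t/8)\subset V_t\cap B(x,3t)$. Computing the measure of $\{(x,y)\in U_t\times V_t:|x-y|\le3t\}$ in both orders, we find $(\epsilon t/8)^n|U_t|\le(3t)^n|V_t|$. A point $y$ lies in $V_t$ only when $d(y)/4\le t\le8d(y)/\epsilon$. Hence
\[
\int_Q\log_+\frac{\ell}{d(x)}\,dx=\int_0^\ell|U_t|\,\frac{dt}{t}\lesssim\int_0^\ell|V_t|\,\frac{dt}{t}\le|7Q|\log\frac{32}{\epsilon}.
\]
The integrand on the left is infinite on $\bOmega$, which gives the last assertion.
\end{proof}

\subsection{Averages of $\bmo_\lambda$ functions and the extension operator}
Set
\[
\kappa=\frac{\epsilon}{4\sqrt n},\qquad R=\frac{2\lambda}{\kappa}\le\frac\delta5,
\]
and note that $Q(z,\kappa t)\subset B(z,\epsilon t/8)$. Call a pair $(x,t)\in\Rn\times(0,\infty)$ \emph{admissible} if $t\ge d(x)$. For each admissible pair with $t<R$, Lemma~\ref{lem-cork} provides a cube
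\begin{equation}
\label{eq-S}
S(x,t)=Q(z,\kappa t)\subset\Omega\qquad\text{with}\qquad|z-x|<2t.
\end{equation}
The requirements in \eqref{eq-S} are open conditions on $(x,t,z)$. We take $z=x$ if this point satisfies them, and otherwise the first point that does in a fixed enumeration of $\mathbb{Q}^n$. This choice is a Borel function of $(x,t)$.

Given $f\in\bmolo$, define for admissible pairs
\[
u(x,t)=\begin{cases}f_{S(x,t)}&\text{if }t<R,\\[2pt] 0&\text{if }t\ge R,\end{cases}
\]
and then, for $x\notin\bOmega$,
\[
G(x)=u(x,d(x)),\qquad
\Tlam f(x)=\begin{cases}f(x)&\text{if }x\in\Omega,\\[2pt] G(x)&\text{if }x\notin\overline\Omega.\end{cases}
\]
Both functions are measurable and, by Lemma~\ref{lem-log}, defined almost everywhere. The cubes $S(x,t)$ do not depend on $f$, so $\Tlam$ is linear. In estimating it we may therefore assume that $\|f\|_\bmolo\le1$, and hence $\|f\|_\BMOo\le2$.

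\begin{lem}
\label{lem-u}
If $(x,t)$ and $(y,r)$ are admissible, $r\le t$ and $|x-y|\le t$, then
\[
|u(x,t)-u(y,r)|\lesssim1+\log\frac tr.
\]
\end{lem}

\begin{proof}
It suffices to treat the case $t/2\le r\le t$, since the general case follows by passing through the admissible pairs $(y,r),(y,2r),(y,4r),\dots$.

If $t\ge R$, then $u(x,t)=0$, while $u(y,r)$ is either zero or the mean of $f$ over a cube of sidelength $\kappa r\ge\kappa R/2=\lambda$. So the difference is at most $1$.

If $t<R$, let $v,w$ be the centers of $S(x,t)$, $S(y,r)$. Then $|v-w|<5t<\delta$ and $d(v),d(w)\ge h:=\kappa t/4$. Join $v$ to $w$ by a curve $\gamma$ satisfying \eqref{eq-ed} (a single point if $v=w$), so that $s(\gamma)\le5t/\epsilon$. We claim that $d(z)\ge\epsilon h/4$ for $z\in\gamma$. This is clear if $z$ is within $h/2$ of $v$ or $w$. Otherwise it follows from \eqref{eq-ed}, since the larger of $|z-v|$, $|z-w|$ is at least $|v-w|/2$.

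Thus $Q(z,\kappa h)\subset\Omega$ for all $z\in\gamma$. Cut $\gamma$ at points $v=z_0,z_1,\dots,z_m=w$ into $m\lesssim1$ arcs of length at most $\kappa h/2$. In the chain
\[
S(x,t),\ Q(z_0,\kappa h),\ \dots,\ Q(z_m,\kappa h),\ S(y,r),
\]
all sidelengths are at most $t$, and consecutive cubes share a cube of sidelength $\kappa h/2\gtrsim t$. Applying \eqref{eq-overlap} to each consecutive pair finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-extension}}
We first estimate $G$, and then its difference from $f$.

\begin{lem}
\label{lem-G}
$\|G\|_{\bmo_\lambda(\Rn)}\lesssim1$.
\end{lem}

\begin{proof}
Let $Q=Q(x,\ell)$ be any cube with $\ell<2\lambda$, and put $t=d(x)+\diam Q$. For $y\in Q\setminus\bOmega$ we have $|x-y|\le t$ and $d(y)\le t\le d(y)+2\sqrt n\,\ell$. Lemma~\ref{lem-u}, with $r=d(y)$, gives
\[
|G(y)-u(x,t)|\lesssim1+\log_+\frac{\ell}{d(y)}.
\]
Since $2\lambda<\delta/2$, Lemma~\ref{lem-log} yields $\fint_Q|G-u(x,t)|\lesssim1$, which bounds the mean oscillation of $G$ on $Q$.

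If moreover $\ell\ge\lambda$, then $t\ge\lambda$, and Lemma~\ref{lem-u} gives
\[
|u(x,t)|=|u(x,t+R)-u(x,t)|\lesssim1+\log\Big(1+\frac R\lambda\Big)\lesssim1.
\]
So $|G|_Q\lesssim1$ when $\lambda\le\ell(Q)<2\lambda$. Every larger cube can be partitioned into such cubes, and so obeys the same bound.
\end{proof}

\begin{lem}
\label{lem-error}
If a cube $Q$ is not contained in $\Omega$, then $\displaystyle\int_{Q\cap\Omega}|f-G|\lesssim|Q|$.
\end{lem}

\begin{proof}
For $x\in\Omega$, let $P_x=Q(x,\kappa\,d(x))\subset B(x,d(x)/8)\subset\Omega$. If $d(x)<R$, then $S(x,d(x))=P_x$ by our choice of centers, so $G(x)=f_{P_x}$. If $d(x)\ge R$, then $G(x)=0$ and $\ell(P_x)\ge\lambda$. In both cases $\fint_{P_x}|f-G(x)|\le2$. For $y\in P_x$ we have $|d(y)-d(x)|\le|y-x|\le d(x)/8$, so $|G(y)-G(x)|\lesssim1$ by Lemma~\ref{lem-u}. Hence
\[
\int_{P_x}|f-G|\lesssim|P_x|.
\]

We may assume that $Q$ meets $\Omega$. Then it also meets $\bOmega$, so $d\le\diam Q$ on $Q$, and $P_x\subset2Q$ for all $x\in Q\cap\Omega$. Apply the Vitali covering lemma to the cubes $\frac15P_x$, $x\in Q\cap\Omega$. It gives countably many points $x_i\in Q\cap\Omega$ such that the cubes $\frac15P_{x_i}$ are disjoint and the cubes $P_{x_i}$ cover $Q\cap\Omega$. Therefore
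\[
\int_{Q\cap\Omega}|f-G|\lesssim\sum_i|P_{x_i}|\le5^n|2Q|.\qedhere
\]
\end{proof}

Now let $Q\subset\Rn$ be any cube. If $Q\subset\Omega$, then $\Tlam f=f$ on $Q$ and there is nothing to estimate. Otherwise $\fint_Q|\Tlam f-G|\lesssim1$ by Lemma~\ref{lem-error}. Together with Lemma~\ref{lem-G}, this bounds the mean oscillation of $\Tlam f$ on $Q$ when $\ell(Q)<\lambda$, and the mean $|\Tlam f|_Q$ when $\ell(Q)\ge\lambda$. This proves Theorem~\ref{thm-extension}, and with it Theorem~\ref{thm-main}. \qed

\medskip
Applying Theorem~\ref{thm-extension} and then Theorem~\ref{thm-necessity}, and recalling that \eqref{eq-cigar} implies \eqref{eq-ed}, we also recover the geometric equivalence proved in \cite[Section 2]{BD}.

\begin{cor}
A domain is an $\ed$-domain for some $\epsilon,\delta>0$ if and only if it is locally uniform.
\end{cor}

\begin{thebibliography}{9}

\bibitem{AHMNT}
J.~Azzam, S.~Hofmann, J.~M. Martell, K.~Nystr\"om and T.~Toro, \emph{A new characterization of chord-arc domains}, J. Eur. Math. Soc. \textbf{19} (2017), 967--981.

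\bibitem{BD}
A.~Butaev and G.~Dafni, \emph{Locally uniform domains and extension of bmo functions}, Ann. Fenn. Math. \textbf{48} (2023), 567--594; arXiv:2101.04587.

\bibitem{GO}
F.~W. Gehring and B.~G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

\bibitem{goldberg}
D.~Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. \textbf{46} (1979), 27--42.

\bibitem{HV}
R.~Hurri-Syrj\"anen and A.~V. V\"ah\"akangas, \emph{On fractional Poincar\'e inequalities}, J. Anal. Math. \textbf{120} (2013), 85--104; arXiv:1111.3604.

\bibitem{JK}
D.~S. Jerison and C.~E. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. \textbf{46} (1982), 80--147.

\bibitem{jones1}
P.~W. Jones, \emph{Extension theorems for BMO}, Indiana Univ. Math. J. \textbf{29} (1980), 41--66.

\bibitem{jones2}
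P.~W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

\bibitem{RR}
H.~M. Reimann and T.~Rychener, \emph{Funktionen beschr\"ankter mittlerer Oszillation}, Lecture Notes in Mathematics, vol.~487, Springer, 1975.

\end{thebibliography}

\end{document}
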